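\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\FF}{\mathfrak{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\arity}{ar}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal arity bound for discriminator clones]
{The optimal arity bound for equivalence with respect to discriminator clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two operations are equivalent with respect to a clone $\cl C$ if each arises
from the other by substituting members of $\cl C$ for its variables. Lehtonen
and Szendrei proved that for a discriminator clone on a $k$-element set every
operation is equivalent to one of arity $k^k-k^{k-1}+1$. We show that for
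every $k\ge3$ the best possible arity is exactly
$\lceil k!\log k/\log(k-1)\rceil$, and that for the smallest discriminator
clone almost all operations need this many variables. We also determine the
best arity for each individual discriminator clone, and find all extremal
clones. For the smallest discriminator clone we describe the poset of
equivalence classes and count its elements exactly.
\end{abstract}

\maketitle

\section{Introduction}

When functions on a finite set are classified up to substitution, one wants to
know how many classes there are, and how many variables are needed to
represent all of them. For Boolean functions and invertible linear or affine
substitutions the classes were counted by Harrison~\cite{Harrison}. If
arbitrary substitutions are allowed, then by a result of Henno~\cite{Henno}
the class of an operation is determined by its range, so one variable
suffices.

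The general setting was introduced by Lehtonen~\cite{ULM}. Given a clone
$\cl C$ on a set $A$, the $\cl C$-minors of an operation $g$ are the
operations $g(h_1,\dots,h_m)$ with $h_1,\dots,h_m\in\cl C$, and two operations
are $\cl C$-equivalent if each is a $\cl C$-minor of the other. Let $|A|=k$ be
finite, and let $\FF_A$ be the family of clones with finitely many equivalence
classes. The main theorem of Lehtonen and Szendrei~\cite[Theorem~4.1]{LS}
concerns the clone $\cl D$ generated by the discriminator function. It says
that every operation is $\cl D$-equivalent to one of arity $k^k-k^{k-1}+1$.
Thus $\FF_A$ contains all discriminator clones, that is, all clones above
$\cl D$. For $k=2$ the classes are listed in~\cite{LS}; see also
\cite{clonoids}, where discriminator clones of Boolean functions occur in the
classification of clonoids.

In later papers Lehtonen and Szendrei decided membership in $\FF_A$ for the
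maximal clones and for clones defined by equivalence relations, permutations
and subsets~\cite{LSfilter}, and for the submaximal clones on three
elements~\cite{LSsub}. Those papers ask whether the number of classes is
finite. Here we return to the quantitative statement of~\cite{LS}, which to
our knowledge has not been improved.

\medskip
\noindent
{\bf Question.}
For a discriminator clone $\cl C$ on a $k$-element set, what is the least
number $d(\cl C)$ such that every operation is $\cl C$-equivalent to an
operation of arity $d(\cl C)$?
\medskip

We answer this question for every discriminator clone
(Corollary~\ref{cor-exact}). Our main result, Theorem~\ref{main-thm}, gives
the largest value in closed form: for all $k\ge3$,
\[
d(\cl D)=d_k:=\Bigl\lceil k!\,\frac{\log k}{\log(k-1)}\Bigr\rceil .
\]
Since $d_k\sim k!$, this is smaller than the earlier bound by a factor
exponential in $k$. The first values are as follows.
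\[
\begin{array}{c|rrrrrr}
k&3&4&5&6&7&8\\ \hline
k^k-k^{k-1}+1&19&193&2501&38881&705895&14680065\\
d_k&10&31&140&802&5474&43087
\end{array}
\]
Almost all operations need the full number $d_k$ of variables. We characterize
the discriminator clones with $d(\cl C)=d_k$, and show that all others satisfy
the sharp bound $d(\cl C)\le k!+1$.

We build on the method of~\cite{LS}, in which an operation is cut into its
restrictions to the orbits of internal isomorphisms, and the number of
possible restrictions is compared with the number of orbits. In~\cite{LS} this
yields a sufficient condition for the clone $\cl D$. We turn it into a
necessary and sufficient condition for every discriminator clone. To pass from
this condition to the closed formula one must know that $k^{k!}$ is never too
close to a power of $k-1$, and for this we use a lower bound for linear forms
in logarithms.

It is natural to ask whether a similar bound holds for all clones in $\FF_A$.
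It does not: Theorem~\ref{thm-tower} shows that a tower of height $k-3$ may be
needed. We do not determine the largest arity needed on all of $\FF_A$.

The last section describes the poset of $\cl D$-equivalence classes for all
$k\ge3$ and gives a formula for its size. For example, on three elements there
are exactly $53\cdot3^{222}\cdot5^{23}$ classes.

\section{Preliminaries}

Throughout, $A=\{1,\dots,k\}$ with $k\ge2$, and $\log$ is the natural
logarithm. Operations have positive arity, and $\cl O_A$ is the set of all
operations on $A$. A \emph{clone} is a composition-closed subset of $\cl O_A$
containing the projections. We say that a map $\vect h\colon A^n\to A^m$ is
\emph{in} a clone if all its $m$ components are.

Let $\cl C$ be a clone. We write $f\le_{\cl C}g$ if $f=g\circ\vect h$ for some
$\vect h$ in $\cl C$, and $f\equiv_{\cl C}g$ if $f\le_{\cl C}g\le_{\cl C}f$.
The quasiorder $\le_{\cl C}$ makes $\cl O_A/{\equiv_{\cl C}}$ a poset. Let
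$\arity_{\cl C}(f)$ be the least arity of an operation $\cl C$-equivalent to
$f$. A fictitious variable does not change the class of an operation, so $f$
is $\cl C$-equivalent to a $d$-ary operation if and only if
$d\ge\arity_{\cl C}(f)$. Hence $d(\cl C)=\sup_f\arity_{\cl C}(f)$.

The \emph{discriminator function} is given by $t(x,y,z)=z$ if $x=y$, and
$t(x,y,z)=x$ if $x\ne y$. A \emph{discriminator clone} is a clone containing
$t$, and $\cl D$ is the smallest one. Subalgebras of $\mathbf A=(A;\cl C)$ are
nonempty, and are identified with their underlying sets. Isomorphisms between
subalgebras are called \emph{internal isomorphisms}; they are applied to
tuples coordinatewise. A map $\vect h$ \emph{preserves} an internal
isomorphism $\kappa$ if, whenever $\kappa(\vect a)$ is defined,
$\kappa(\vect h(\vect a))$ is defined and equals $\vect h(\kappa(\vect a))$.
For $\cl C=\cl D$ every nonempty subset is a subalgebra, and every bijection
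between subalgebras is an internal isomorphism.

We will use two known theorems.

\begin{theorem}[Pixley~\cite{Pixley}; see also \cite{BP}]
\label{pixley}
Let $\cl C$ be a discriminator clone on a finite set $A$. The members of
$\cl C$ are exactly the operations that preserve every internal isomorphism of
$(A;\cl C)$.
\end{theorem}

The second one is the case of rational integers in
\cite[Corollary~2]{Laurent}, with the pair of constants $(10,\,25.2)$.

\begin{theorem}[Laurent~\cite{Laurent}]
\label{laurent}
Let $u,v\ge3$ be multiplicatively independent integers, let $m,n$ be positive
integers, and let $b=m/\log v+n/\log u$. Then
\[
\log|m\log u-n\log v|\ge
-25.2\,\bigl(\max\{\log b+0.38,\,10\}\bigr)^2\log u\,\log v .
\]
\end{theorem}

\section{The $\cl C$-equivalence classes for discriminator clones $\cl C$}

In this section $\cl C$ is a discriminator clone and $\mathbf A=(A;\cl C)$.
Fix a set $\cl S$ of representatives for the isomorphism classes of
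subalgebras of $\mathbf A$. For $B\in\cl S$ let $E(B)$ be the set of
embeddings $B\to\mathbf A$, let $e_B=|E(B)|$, and let $G_B$ be the
automorphism group of $B$.

Let $\gamma_B(n)$ be the number of $n$-tuples whose coordinates generate $B$.
The group $G_B$ acts freely on these tuples. We fix a transversal $T_B(n)$ for
its orbits, and put
\[
s_B(n)=|T_B(n)|=\gamma_B(n)/|G_B|.
\]
The function $s_B$ is nondecreasing. It is constantly $1$ if $|B|=1$, and it
tends to infinity otherwise. Every $\vect a\in A^n$ has a unique
representation
\begin{equation}
\label{repr}
\vect a=\iota(\vect c)\qquad
\text{with }B\in\cl S,\ \vect c\in T_B(n),\ \iota\in E(B).
\end{equation}
Indeed, $\iota$ must be an isomorphism onto the subalgebra generated by
$\vect a$, and this determines $B$. The preimages of $\vect a$ under all such
isomorphisms form one $G_B$-orbit, which determines $\vect c$. Finally,
$\iota$ is determined by $\iota(\vect c)$.

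A \emph{colouring of type $B$} is a function $\varphi\colon E(B)\to A$. An
embedding $\eta\colon B'\to B$ between members of $\cl S$ transforms a
colouring $\psi$ of type $B'$ into a colouring $\eta_*\psi$ of type $B$,
defined by
\[
(\eta_*\psi)(\iota)=\psi(\iota\eta)\qquad(\iota\in E(B)).
\]
We have $(\eta\eta')_*=\eta_*\eta'_*$. So we get a quasiorder on colourings by
writing $\varphi\le\psi$ if $\varphi=\eta_*\psi$ for some $\eta$. The
equivalence class $[\varphi]$ of a colouring of type $B$ is its orbit under
$G_B$; we call it a \emph{pattern of type $B$}. Let $\Pi$ be the poset of all
patterns, let $\Pi_B$ be the antichain of patterns of type $B$, and let
$N_B=|\Pi_B|$. Note that the types get smaller as one moves up in $\Pi$.

Since $G_B$ acts freely on $E(B)$, an automorphism $\sigma$ of order
$o(\sigma)$ has $e_B/o(\sigma)$ cycles on $E(B)$. Burnside's lemma therefore
gives
\begin{equation}
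\label{burnside}
|G_B|\,N_B=\sum_{\sigma\in G_B}k^{e_B/o(\sigma)} .
\end{equation}

For an $n$-ary operation $f$ and $\vect c\in T_B(n)$ define the colouring
$f_{\vect c}$ of type $B$ by $f_{\vect c}(\iota)=f(\iota(\vect c))$. By
\eqref{repr}, these colourings determine $f$, and they can be prescribed
arbitrarily. Let $I(f)$ be the down-set of $\Pi$ generated by all the patterns
$[f_{\vect c}]$. We call a down-set \emph{admissible} if it meets every
$\Pi_B$, and meets $\Pi_B$ in exactly one element when $|B|=1$.

Part (i) of the next theorem is a reformulation of \cite[Theorem~3.3]{LS}; we
include the short proof. Part (ii) determines which classes exist, and the
least arity in each of them.

\begin{theorem}
\label{thm-classes}
Let $\cl C$ be a discriminator clone on $A$.
\begin{enumerate}
\item[{\rm(i)}]
$f\le_{\cl C}g$ if and only if $I(f)\subseteq I(g)$.
\item[{\rm(ii)}]
A down-set $I$ of $\Pi$ equals $I(f)$ for some $n$-ary operation $f$ if and
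only if $I$ is admissible and, for each $B\in\cl S$, at most $s_B(n)$ maximal
elements of $I$ have type $B$.
\end{enumerate}
Consequently, $f\mapsto I(f)$ induces an isomorphism of
$\cl O_A/{\equiv_{\cl C}}$ onto the poset of admissible down-sets of $\Pi$.
\end{theorem}

\begin{proof}
(i) Let $f$ be $n$-ary and let $g$ be $m$-ary. Suppose that
$f=g\circ\vect h$ with $\vect h$ in $\cl C$, and let $\vect c\in T_B(n)$.
Write $\vect h(\vect c)=\eta(\vect c')$ with $\vect c'\in T_{B'}(m)$ and
$\eta\in E(B')$. Since $\vect h(\vect c)\in B^m$, the embedding $\eta$ maps
$B'$ into $B$. For all $\iota\in E(B)$,
\[
f_{\vect c}(\iota)=g\bigl(\vect h(\iota(\vect c))\bigr)
=g\bigl(\iota\eta(\vect c')\bigr)=(\eta_*g_{\vect c'})(\iota).
\]
Thus $I(f)\subseteq I(g)$.

Conversely, suppose that $I(f)\subseteq I(g)$. For each $B$ and each
$\vect c\in T_B(n)$ choose $\vect c'\in T_{B'}(m)$ and $\eta\colon B'\to B$
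with $f_{\vect c}=\eta_*g_{\vect c'}$, and put
$\vect h(\iota(\vect c))=\iota\eta(\vect c')$ for $\iota\in E(B)$. By
\eqref{repr} this defines a map $A^n\to A^m$, and $f=g\circ\vect h$. If an
internal isomorphism $\kappa$ is defined at $\iota(\vect c)$, then it is
defined on all of $\iota(B)$. Hence $\kappa\iota\in E(B)$ and
$\vect h(\kappa\iota(\vect c))=\kappa\iota\eta(\vect c')
=\kappa(\vect h(\iota(\vect c)))$. By Theorem~\ref{pixley}, $\vect h$ is in
$\cl C$.

(ii) Let $f$ be $n$-ary. The maximal elements of $I(f)$ are among its
generators, so at most $s_B(n)$ of them have type $B$. Each $B\in\cl S$
contains a copy of a one-generated algebra $B'\in\cl S$, and
$T_{B'}(n)\ne\emptyset$ because a constant tuple generates $B'$. Thus $I(f)$
meets $\Pi_{B'}$, and hence also $\Pi_B$. If $|B|=1$, then all patterns of
type $B$ are maximal in $\Pi$, so at most $s_B(n)=1$ of them lies in $I(f)$.
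This proves necessity.

Now let $I$ satisfy the conditions. For each $B$ we can choose the colourings
$f_{\vect c}$, $\vect c\in T_B(n)$, so that their patterns lie in the nonempty
set $I\cap\Pi_B$ and include all maximal elements of $I$ of type $B$. The
resulting operation has $I(f)=I$.

The last assertion follows, since an admissible down-set satisfies the
conditions in (ii) for all large $n$.
\end{proof}

Put $\delta_B=1$ if $B$ has a proper subalgebra, and $\delta_B=0$ otherwise.

\begin{corollary}
\label{cor-exact}
For every discriminator clone $\cl C$ on $A$, the number $d(\cl C)$ is the
least positive integer $d$ such that
\[
s_B(d)\ge N_B-\delta_B\qquad\text{for all $B\in\cl S$ with $|B|\ge2$.}
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-classes} it suffices to show that, for $|B|\ge2$, the
largest possible number of maximal elements of type $B$ in an admissible
down-set is $N_B-\delta_B$.

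If $\delta_B=1$, then every admissible down-set contains a pattern whose type
embeds properly into $B$, and hence contains a nonmaximal element of type $B$.
So the number is always at most $N_B-\delta_B$.

For the converse, let $K$ consist of the patterns of the constant colourings
with value $1$, one of each type. This is a down-set. Let $I$ be the union of
$K$ and the down-set generated by $\Pi_B$. All members of $I$ whose type has
fewer than $|B|$ elements lie in $K$. Therefore $I$ is admissible, and the
$N_B-1$ members of $\Pi_B\setminus K$ are maximal in $I$. If $\delta_B=0$,
then all members of $\Pi_B$ are maximal even in $\Pi$.
\end{proof}

Up to a small additive error, $d(\cl C)$ depends only on the numbers $|B|$ and
$e_B$.

\begin{corollary}
\label{cor-approx}
Let $L$ be the maximum of $\lceil e_B\log k/\log|B|\rceil$ over all
$B\in\cl S$ with $|B|\ge2$. Then $L\le d(\cl C)\le L+k$.
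\end{corollary}

\begin{proof}
Let $r=|B|\ge2$. For $d=d(\cl C)$, Corollary~\ref{cor-exact} and
\eqref{burnside} give
\[
r^d\ge\gamma_B(d)+\delta_B\ge|G_B|N_B-\delta_B(|G_B|-1)\ge k^{e_B},
\]
which proves the lower bound. For $d=L+k$, the tuples in $B^d$ that start with
a fixed enumeration of $B$ generate $B$ and lie in distinct $G_B$-orbits.
Hence $s_B(d)\ge r^{d-r}\ge r^L\ge k^{e_B}\ge N_B$.
\end{proof}

\section{The optimal bound and the extremal clones}

Recall that $d_k=\lceil k!\log k/\log(k-1)\rceil$ for $k\ge3$. Since
$\log k-\log(k-1)>1/k$, we have
\begin{equation}
\label{gap}
d_k>k!+\frac{(k-1)!}{\log(k-1)}>k!+1 .
\end{equation}
We consider the following condition on a clone $\cl C$, which is satisfied by
$\cl D$.
\begin{enumerate}
\item[$(*)$]
Every $(k-1)$-element subset of $A$ is a subalgebra of $(A;\cl C)$, and every
bijection between such subsets is an internal isomorphism.
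\end{enumerate}

\begin{theorem}
\label{main-thm}
Let $\cl C$ be a discriminator clone on a set $A$ with $k\ge3$ elements.
\begin{enumerate}
\item[{\rm(i)}]
If $(*)$ holds, then $d(\cl C)=d_k$. Moreover, the proportion of $n$-ary
operations $f$ with $\arity_{\cl C}(f)=d_k$ tends to $1$ as $n\to\infty$.
\item[{\rm(ii)}]
If $(*)$ fails, then $d(\cl C)\le k!+1$. This bound is attained by the clone
of all operations that commute with all permutations of $A$.
\end{enumerate}
\end{theorem}

The case $\cl C=\cl D$ is the optimal form of \cite[Theorem~4.1]{LS}.

\begin{corollary}
Let $|A|=k\ge3$. All operations on $A$ are $\cl D$-equivalent to $d$-ary
operations if and only if $(k-1)^d\ge k^{k!}$.
\end{corollary}

For $k=2$ and $\cl C=\cl D$ the condition in Corollary~\ref{cor-exact} reads
$2^{d-1}-1\ge2$. So in that case the value $3$ from~\cite{LS} is already
optimal.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
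We use the notation of Section~3. Let $B\in\cl S$ and $r=|B|\ge2$. A tuple in
which every element of $B$ occurs generates $B$. This fact and
\eqref{burnside} yield
\begin{gather}
r^d-r(r-1)^d\le\gamma_B(d)\le r^d,\label{est-gamma}\\
k^{e_B}\le|G_B|N_B\le k^{e_B}+(|G_B|-1)\,k^{e_B/2}.\label{est-N}
\end{gather}
Put $\varepsilon=k\exp(-(k-1)!)$. For $k\ge4$ we have
$\varepsilon\le4\exp(-6)<0.01$. If $d\ge k!$, then
$r(1-1/r)^d\le r\exp(-d/r)\le\varepsilon$. Hence
\begin{equation}
\label{est-eps}
\gamma_B(d)\ge(1-\varepsilon)\,r^d\qquad\text{for all $d\ge k!$.}
\end{equation}

Call $B$ \emph{critical} if $|B|=k-1$ and $e_B=k!$, so that every injection
$B\to A$ is an embedding. A critical member of $\cl S$ exists if and only if
$(*)$ holds.

\begin{clm}
\label{clm-noncrit}
If $|B|\ge2$ and $B$ is not critical, then $s_B(k!+1)\ge N_B$.
\end{clm}

We have $e_B=m|G_B|$, where $m$ is the number of subalgebras isomorphic to
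$B$. If $r=k-1$, then $m\le k$ and $|G_B|$ divides $(k-1)!$. As $B$ is not
critical, either $m\le k-1$ or $|G_B|\le(k-1)!/2$. In both cases
\begin{equation}
\label{noncrit}
e_B\le(k-1)\,(k-1)! .
\end{equation}

Let $k=3$. If $r=2$, then $e_B\le4$, and \eqref{est-gamma}, \eqref{est-N} give
$\gamma_B(7)\ge126>3^4+3^2\ge|G_B|N_B$. If $r=3$, they give
$\gamma_B(7)\ge1803>3^6+5\cdot3^3\ge|G_B|N_B$.

Now let $k\ge4$. We first check that $k^{e_B}\le r^{k!}$. For $r=k$ this holds
because $e_B\le k!$. For $r=k-1$ it follows from \eqref{noncrit} and
$k^{k-1}\le(k-1)^k$; the latter holds since $(k/(k-1))^{k-1}<3\le k-1$. For
$2\le r\le k-2$ it follows from $e_B\le k!/(k-r)!$ and
$k\le r(k-r)\le r^{(k-r)!}$. Furthermore,
$|G_B|k^{-e_B/2}\le e_B2^{-e_B}\le\frac12$. By \eqref{est-N} and
\eqref{est-eps} we get
\[
|G_B|N_B\le\tfrac32\,r^{k!}\le(1-\varepsilon)\,r^{k!+1}\le\gamma_B(k!+1).
\]
This proves Claim~\ref{clm-noncrit}.

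\medskip

For a critical algebra the main terms to be compared are $(k-1)^d$ and
$k^{k!}$. The next claim ensures that the error terms never affect the
outcome.

\begin{clm}
\label{clm-dioph}
If $k\ge4$, then
\[
(1+3\varepsilon)(k-1)^{d_k-1}\le k^{k!}
\qquad\text{and}\qquad
(1+3\varepsilon)\,k^{k!}\le(k-1)^{d_k}.
\]
\end{clm}

Let $\alpha=k!\log k/\log(k-1)$, let $m\in\{d_k-1,d_k\}$, and put
\[
\Lambda=m\log(k-1)-k!\log k=(m-\alpha)\log(k-1).
\]
It is enough to show that $|\Lambda|\ge3\varepsilon$. For $k=4,5,6,7,8$ the
values of $\alpha$ are
\[
30.28\ldots,\quad139.31\ldots,\quad801.56\ldots,\quad
5473.60\ldots,\quad43086.82\ldots,
\]
so in these cases $|\Lambda|>0.1>3\varepsilon$.

Let $k\ge9$. The integers $u=k-1$ and $v=k$ are coprime, so
Theorem~\ref{laurent} applies to them, with $n=k!$. As $m\le\alpha+1$, we have
\[
b\le\frac{2\,k!}{\log(k-1)}+\frac1{\log k}<0.97\,k!+1<k! .
\]
Since $\log k!>12.8$, the maximum in Theorem~\ref{laurent} is at most
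$1.03\log k!$. Writing $y_k=\log k\cdot\log k!$, we obtain
$\log|\Lambda|\ge-27y_k^2$.

We have $y_9<29$, and so $28y_9^2<8!$. For $k\ge9$ we also have
$\log(k+1)<1.1\log k$ and $\log(k+1)!<1.5\log k!$, whence $y_{k+1}<2y_k$. By
induction, $28y_k^2<(k-1)!$ for all $k\ge9$. Since $y_k^2\ge\log(3k)$, it
follows that
\[
\log|\Lambda|\ge y_k^2-28y_k^2>\log(3k)-(k-1)!=\log(3\varepsilon).
\]
This proves Claim~\ref{clm-dioph}.

\medskip

If $(*)$ holds, then by taking intersections and restrictions we see that all
nonempty proper subsets of $A$ are subalgebras, and all bijections between
them are isomorphisms. In this case we take $\cl S=\{B_1,\dots,B_k\}$ with
$B_r=\{1,\dots,r\}$.

\begin{clm}
\label{clm-crit}
Assume $(*)$, and let $B=B_{k-1}$ and $B'=B_{k-2}$. Then
\[
N_B\le s_B(d_k)\qquad\text{and}\qquad s_B(d_k-1)<N_B-N_{B'} .
\]
\end{clm}

For $k=3$ we have $d_3=10$, $s_B(d)=2^{d-1}-1$, $N_B=(3^6+3^3)/2=378$ and
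$N_{B'}=27$. The inequalities read $378\le511$ and $255<351$.

Let $k\ge4$. Here $|G_B|=(k-1)!$, $e_B=k!$ and $e_{B'}=k!/2$. Also
\begin{equation}
\label{small}
(k-1)!\,k^{-k!/2}\le(k-1)!\,16^{-(k-1)!}\le8^{-(k-1)!}\le\varepsilon,
\end{equation}
and $(1-\varepsilon)(1+3\varepsilon)\ge1+\varepsilon$. By \eqref{est-N},
\eqref{small}, Claim~\ref{clm-dioph} and \eqref{est-eps},
\[
|G_B|N_B\le(1+\varepsilon)\,k^{k!}\le(1-\varepsilon)(k-1)^{d_k}
\le\gamma_B(d_k).
\]
Similarly, using $N_{B'}\le k^{k!/2}$, we get
\[
\gamma_B(d_k-1)\le(k-1)^{d_k-1}<(1-\varepsilon)\,k^{k!}
\le|G_B|\,(N_B-N_{B'}).
\]
This proves Claim~\ref{clm-crit}.

\medskip

We can now prove (i). Corollary~\ref{cor-exact}, together with \eqref{gap} and
Claims~\ref{clm-noncrit} and~\ref{clm-crit}, shows that $d(\cl C)\le d_k$. Let
$B,B'$ be as in Claim~\ref{clm-crit}, and choose an $n$-ary operation $f$
uniformly at random. The colourings $f_{\vect c}$, $\vect c\in T_B(n)$, are
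independent and uniformly distributed on a fixed finite set, and their number
tends to infinity with $n$. Hence $\Pi_B\subseteq I(f)$ with probability
tending to~$1$.

Every embedding $B_r\to B$ with $r\le k-2$ factors through $B'$. Therefore a
pattern of type $B$ that is not maximal in $\Pi$ lies below a pattern of type
$B'$. Each pattern of type $B'$ lies above only one pattern of type $B$,
because $G_B$ is transitive on the embeddings $B'\to B$. So if
$\Pi_B\subseteq I(f)$, then $I(f)$ has at least $N_B-N_{B'}>s_B(d_k-1)$
maximal elements of type $B$. By Theorem~\ref{thm-classes} this forces
$\arity_{\cl C}(f)\ge d_k$, and (i) follows.

The inequality in (ii) follows from Corollary~\ref{cor-exact} and
Claim~\ref{clm-noncrit}. Finally, let $\cl C$ be the clone of operations
commuting with all permutations. It contains $t$. It also contains the
$(k-1)$-ary operation that returns the missing element of $A$ if its arguments
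are distinct, and its first argument otherwise. Thus $(*)$ fails. Here
$e_A=|G_A|=k!$, so \eqref{burnside} gives
\[
k!\,N_A\ge k^{k!}+(k!-1)k>k^{k!}+k! .
\]
Hence $N_A-1>s_A(k!)$, and $d(\cl C)>k!$ by Corollary~\ref{cor-exact}.
\end{proof}

We next show that the assumption $t\in\cl C$ cannot be weakened to
$\cl C\in\FF_A$, even if $d_k$ is replaced by any fixed number of iterated
exponentials of $k$. For $1\le i\le k$ let $\theta_i$ be the equivalence
relation on $A$ whose blocks are $\{1,\dots,i\}$ and singletons. Let $\cl T$
be the clone of all operations preserving $\theta_1,\dots,\theta_k$. By
\cite[Theorem~4.1]{LSfilter}, the clone of all operations preserving a chain
of equivalence relations belongs to $\FF_A$; in particular $\cl T\in\FF_A$.
The lower bound below adapts the familiar fact that the number of types of
labelled trees grows by one exponential with each level.

\begin{theorem}
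\label{thm-tower}
Let $k\ge5$, and define $w_1=k$ and
$w_{i+1}=\binom{w_i}{\lfloor w_i/2\rfloor}$. Then
$d(\cl T)\ge\log_2w_{k-1}$. In particular, $d(\cl T)$ is at least an
exponential tower of $k-3$ twos.
\end{theorem}

\begin{proof}
Let $V_1=A$, and let $V_{i+1}$ be the power set of $V_i$. Define a quasiorder
$\sqsubseteq$ on each $V_i$ as follows. On $V_1$ it is equality. On $V_{i+1}$
we put $X\sqsubseteq Y$ if for every $x\in X$ there is $y\in Y$ with
$x\sqsubseteq y$. Let $W_1=A$, and for $1\le i\le k-2$ let $W_{i+1}$ be the
set of $\lfloor w_i/2\rfloor$-element subsets of $W_i$. By induction,
$|W_i|=w_i$ and $\sqsubseteq$ restricts to equality on $W_i$ for $i\le k-1$.
Put $W_k=\{W_{k-1}\}$.

We apply the relations $\theta_i$ to tuples coordinatewise. For a $d$-ary
operation $g$ define $\lambda^g_i\colon A^d\to V_i$ by
\[
\lambda^g_1(\vect a)=g(\vect a),\qquad
\lambda^g_{i+1}(\vect a)=
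\{\lambda^g_i(\vect b):\vect b\mathrel{\theta_{i+1}}\vect a\}.
\]
The map $\lambda_i^g$ is constant on $\theta_i$-blocks. So $\lambda^g_k$ has a
single value $Y_g$, and $|Y_g|\le2^d$ because $\theta_{k-1}$ has $2^d$ blocks
in $A^d$. If $f=g\circ\vect h$ with $\vect h$ in $\cl T$, then induction on
$i$ gives $\lambda_i^f(\vect a)\sqsubseteq\lambda_i^g(\vect h(\vect a))$. Thus
$f\le_{\cl T}g$ implies $Y_f\sqsubseteq Y_g$.

Choose $m$ with $2^m\ge w_{k-1}$. For $1\le i<k$ and $X\in W_{i+1}$ fix a
surjection $\pi_X\colon\{0,1\}^m\to X$. Write a tuple $\vect a\in A^{(k-1)m}$
as $(\vect a_1,\dots,\vect a_{k-1})$ with $\vect a_i\in A^m$, and let
$\beta_i(\vect a)\in\{0,1\}^m$ record which coordinates of $\vect a_i$ equal
$i+1$. Define $X_i(\vect a)\in W_i$ and the operation $f$ by
\[
X_k(\vect a)=W_{k-1},\qquad
X_i(\vect a)=\pi_{X_{i+1}(\vect a)}\bigl(\beta_i(\vect a)\bigr),\qquad
f(\vect a)=X_1(\vect a).
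\]
Each $X_i$ is constant on $\theta_i$-blocks, and
$X_i(\vect a)\in X_{i+1}(\vect a)$. By induction,
$\lambda^f_i(\vect a)\sqsubseteq X_i(\vect a)$ for all $\vect a$.

We also have $X_i(\vect a)\sqsubseteq\lambda^f_i(\vect a)$ whenever all
coordinates of $\vect a_1,\dots,\vect a_{i-1}$ equal~$1$. This is clear for
$i=1$. For the step from $i$ to $i+1$, note that every member of
$X_{i+1}(\vect a)$ has the form $X_i(\vect b)$, where $\vect b$ arises from
$\vect a$ by changing some coordinates of $\vect a_i$ from $1$ to $i+1$. Such
a tuple $\vect b$ is $\theta_{i+1}$-related to $\vect a$, and the induction
hypothesis applies to it.

Thus $W_{k-1}\sqsubseteq Y_f\sqsubseteq W_{k-1}$, and the same holds for $Y_g$
if $g\equiv_{\cl T}f$. For each $x\in W_{k-1}$ there are then $y\in Y_g$ and
$x'\in W_{k-1}$ with $x\sqsubseteq y\sqsubseteq x'$, and necessarily $x'=x$.
So distinct elements $x$ give distinct elements $y$. If $g$ is $d$-ary, we
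conclude that $2^d\ge|Y_g|\ge w_{k-1}$.

For the last assertion note that $w_2\ge10$, and that
$w_{i+1}\ge2^{w_i}/(w_i+1)\ge2^{w_i/2}$ for $i\ge2$. Hence $w_2/4>2$ and
$w_{i+1}/4\ge2^{w_i/4}$ for $i\ge2$, so $w_{k-1}$ exceeds a tower of $k-2$
twos.
\end{proof}

For $k=5$ the theorem gives $d(\cl T)\ge\log_2\binom{252}{126}>244$, which
already exceeds $d_5=140$. For $k=6$ it gives $d(\cl T)>2^{184000}$.

\section{$\cl D$-equivalence on sets with at least three elements}

For $k=2$ the poset $\cl O_A/{\equiv_{\cl D}}$ is a disjoint union of four
lattices with four elements each \cite[Section~5]{LS}. In this section we
describe it for all $k\ge3$. By Theorem~\ref{thm-classes} it is enough to
understand the poset $\Pi$ for $\cl C=\cl D$. As before,
$\cl S=\{B_1,\dots,B_k\}$ with $B_r=\{1,\dots,r\}$, and all injections are
embeddings.

A colouring of type $A$ is a function $\psi\colon S_k\to A$ on the symmetric
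group. Its stabilizer is $H_\psi=\{\sigma\in S_k:\sigma_*\psi=\psi\}$. For a
subgroup $H\le S_k$ and $x,y\in A$ write $x\sim_Hy$ if $x=y$ or the
transposition $(x\ y)$ lies in $H$. This is an $H$-invariant equivalence
relation whose blocks are contained in the orbits of $H$. The blocks inside
one orbit $O$ therefore have a common size, which we denote by $\ell_O$.

\begin{lemma}
\label{lm-forest}
The connected components of $\Pi$ have the patterns $[\psi]$ of type $A$ as
their least elements. The elements strictly above $[\psi]$ form pairwise
incomparable chains, one for each orbit $O$ of $H_\psi$ on $A$. The chain
belonging to $O$ consists of one pattern of type $B_{k-j}$ for each $j$ with
$1\le j\le\min\{\ell_O,k-1\}$.
\end{lemma}

\begin{proof}
For $Z\subseteq A$ let $\Sym(Z)$ be the group of permutations fixing
$A\setminus Z$ pointwise. Let $\eta\colon B_r\to A$ be an injection, and let
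$Z=A\setminus\eta(B_r)$. Every injection $B_r\to A$ has the form $\iota\eta$,
where $\iota\in S_k$ is unique up to a right factor from $\Sym(Z)$. So
$\eta_*$ is a bijection from the colourings $\varphi$ of type $B_r$ onto the
colourings $\psi$ of type $A$ with $\Sym(Z)\le H_\psi$. We say that the pair
$(\eta_*\varphi,Z)$ \emph{represents} $\varphi$.

Suppose that $(\psi,Z)$ and $(\psi',Z')$ represent $\varphi$ and $\varphi'$ by
means of $\eta$ and $\eta'$. Then
\begin{equation}
\label{pairs}
\varphi\le\varphi'\iff
\sigma_*\psi=\psi'\text{ and }\sigma(Z)\subseteq Z'
\text{ for some }\sigma\in S_k .
\end{equation}
Indeed, if $\varphi=\zeta_*\varphi'$, then any $\sigma$ with
$\sigma\eta\zeta=\eta'$ has the stated properties. Conversely,
$\sigma(Z)\subseteq Z'$ implies that $\eta'=\sigma\eta\zeta$ for some
injection $\zeta$. Then $\sigma_*\psi=\psi'$ yields $\varphi=\zeta_*\varphi'$,
because $(\sigma\eta)_*$ is injective.

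By \eqref{pairs}, each pattern lies above exactly one pattern $[\psi]$ of type
$A$. The patterns above $[\psi]$ are represented by the pairs $(\psi,Z)$ with
$Z\ne A$ and $\Sym(Z)\le H_\psi$. The latter condition says that $Z$ lies
within one $\sim_{H_\psi}$-block. Now $H_\psi$ is transitive on the blocks
inside an orbit, and contains the full symmetric group of each block. So for
nonempty sets $Z,Z'$ of this kind, some $\sigma\in H_\psi$ maps $Z$ into $Z'$
if and only if $Z,Z'$ lie in the same orbit and $|Z|\le|Z'|$. The lemma now
follows from \eqref{pairs}.
\end{proof}

Let $\mu$ be the M\"obius function of the subgroup lattice of $S_k$. For
$H\le S_k$ put
\[
\omega(H)=1+\prod_{O}\bigl(1+\min\{\ell_O,k-2\}\bigr),\qquad
a(H)=\frac{|H|}{k!}\sum_{H\le K\le S_k}\mu(H,K)\,k^{k!/|K|},
\]
where $O$ runs over the orbits of $H$ on $A$.

\begin{theorem}
\label{thm-count}
Let $|A|=k\ge3$. The poset $\cl O_A/{\equiv_{\cl D}}$ is a disjoint union of
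$k^k$ distributive lattices, one for each choice of the unary operation
$f(x,\dots,x)$. The number of its elements is
\[
M_k=\frac{2k^k-1}{2k-1}\prod_{H\le S_k}\omega(H)^{a(H)} .
\]
As $k\to\infty$,
\[
\log M_k=\frac{k^{k!}}{k!}\log(2^k+1)+O\bigl(k^{1+k!/2}\bigr).
\]
\end{theorem}

\begin{proof}
The patterns of type $B_1$ can be identified with the unary operations $u$,
and the one in $I(f)$ is $f(x,\dots,x)$. A down-set is admissible exactly when
it contains precisely one of them. The admissible down-sets containing a given
$u$ are closed under unions and intersections, and they are incomparable to
those containing another one. By Theorem~\ref{thm-classes} this proves the
first assertion.

Let $\Pi'=\Pi\setminus\Pi_{B_1}$. By Lemma~\ref{lm-forest}, the component of
$\Pi'$ with least element $[\psi]$ has $\omega(H_\psi)$ down-sets: a nonempty
one consists of $[\psi]$ and an initial segment of each chain. So $\Pi'$ has
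$W=\prod_{[\psi]}\omega(H_\psi)$ down-sets. A subgroup $K$ fixes
$k^{k!/|K|}$ colourings of type $A$. By M\"obius inversion, $a(H)\,k!/|H|$
colourings have stabilizer $H$, and each of them lies in an orbit of size
$k!/|H|$. Since $\omega$ is invariant under conjugation,
$W=\prod_H\omega(H)^{a(H)}$.

The admissible down-sets containing $u$ correspond to the down-sets of $\Pi'$
that contain everything strictly below $u$. This requirement affects only the
component of the colouring $\psi(\iota)=u(\iota(1))$. There are two cases.
\begin{itemize}
\item
If $u$ is constant, then $H_\psi=S_k$. The component is a chain with $k-1$
elements, all below $u$. Of its $k$ down-sets exactly one is allowed.
\item
If $u$ is not constant, then $H_\psi$ is the stabilizer of the point $1$. The
component consists of $[\psi]$, a chain of $k-2$ elements below $u$, and a
second chain with one element. Of its $2k-1$ down-sets exactly two are
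allowed.
\end{itemize}
Therefore
\[
M_k=k\cdot\frac Wk+(k^k-k)\cdot\frac{2W}{2k-1}=\frac{2k^k-1}{2k-1}\,W .
\]

Since $1+\ell_O\le2^{|O|}$, we have $1\le\omega(H)\le2^k+1$, and the upper
bound is attained by the trivial group. At most $k!\,k^{k!/2}$ colourings of
type $A$ have a nontrivial stabilizer. So at least $k^{k!}/k!-k^{k!/2}$
patterns of type $A$ have trivial stabilizer, while by \eqref{est-N} there are
at most $k^{k!}/k!+k^{k!/2}$ patterns of type $A$ in all. This gives the
stated estimate for $\log W$, and $\log M_k-\log W=O(k\log k)$.
\end{proof}

We finish with the case $k=3$. The $138$ patterns of type $A$ are distributed
as follows.
\[
\begin{array}{l|cccc}
\text{order of }H_\psi&1&2&3&6\\ \hline
\text{number of patterns }[\psi]&108&24&3&3\\
\omega(H_\psi)&9&5&3&3
\end{array}
\]
Hence the operations on a three-element set fall into
\[
M_3=\frac{53}{5}\cdot9^{108}\cdot5^{24}\cdot3^{6}=53\cdot3^{222}\cdot5^{23}
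\]
classes under $\cl D$-equivalence. By Theorem~\ref{main-thm}, ten variables
suffice to represent all of them, and nine do not.

\end{document}
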